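\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{condition}[equation]{Condition}
\numberwithin{equation}{section}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bR}{\mathbb R}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sM}{\mathscr M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A Petrovskii criterion for higher-order equations]{A Petrovskii criterion for higher-order parabolic equations}
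\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a necessary and sufficient condition for the regularity of the vertex of a wide backward paraboloid for parabolic operators of order $2m$ with constant coefficients, in any dimension.
The condition is that the time integral of one eigenvalue of the rescaled Dirichlet problem tends to $+\infty$.
The same integral gives the asymptotic behavior of solutions at the vertex.
For the polyharmonic heat equation with spherical cross-sections, we compute the asymptotics of this eigenvalue.
When $m=1$, the result is Petrovskii's test of 1935.
When $m\ge2$, the eigenvalue changes sign infinitely often, and regularity is not monotone in the domain.
As an application, we show that for $m\ge2$ no paraboloid of iterated logarithm type has a regular vertex, and we justify the critical constant that Galaktionov obtained by formal matched asymptotics.
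\end{abstract}

\maketitle

\section{Introduction and main results}
Let $m,d\ge1$, and let $P$ be the operator on $\bR^{d+1}$ given by
\[
Pu=\partial_tu+Lu,\qquad L=(-1)^m\sum_{\abs\gamma=\abs\nu=m}a_{\gamma\nu}\partial^{\gamma+\nu}.
\]
The coefficients $a_{\gamma\nu}=a_{\nu\gamma}$ are real constants, and $\sum a_{\gamma\nu}\xi^{\gamma+\nu}>0$ for $\xi\in\bR^d\setminus\{0\}$.
The model case is $L=(-\Delta)^m$.
We write
\[
\kappa=\frac1{2m},\qquad \alpha=\frac{2m}{2m-1}.
\]
The fundamental solution of $P$ is $\Gamma(t,x)=t^{-\kappa d}F(t^{-\kappa}x)$, where $F$ is real and even, and
\begin{equation}\label{eq:F}
\int_{\bR^d}F=1,\qquad LF=\kappa\operatorname{div}(yF),\qquad \abs{\partial^\gamma F(y)}\le C_\gamma e^{-a_0\abs y^\alpha}
\end{equation}
for some $a_0>0$; see \cite[Chapter~9]{Friedman}.
For $m\ge2$, the function $F$ changes sign and $P$ has no maximum principle.

We study the Dirichlet problem for $P$ in a domain that shrinks to the origin as $t\uparrow0$.
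For the heat equation, this problem was solved by Petrovskii \cite{Petrowsky}; see \cite{Abdulla} for several space variables.
Under natural monotonicity assumptions, the vertex of the domain $\abs x<\sqrt{-t}\,\varphi(-\log(-t))$ is regular if and only if
\begin{equation}\label{eq:petrovskii}
\int^\infty\varphi(\tau)^de^{-\varphi(\tau)^2/4}\,d\tau=\infty.
\end{equation}
Evans and Gariepy \cite{EG} later characterized the regular points of arbitrary open sets.
For the $p$-parabolic equation, see \cite{BBG,AP}.
All of these works use the comparison principle.

Much less is known for equations of higher order.
In the elliptic case, Maz'ya \cite{Mazya} proved a Wiener test for a class of operators of order $2m$.
In the parabolic case, Mikhailov \cite{Mikhailov} proved solvability in Sobolev classes in the self-similar paraboloid $\abs x<(-t)^\kappa$ and in sharper domains.
Kondrat'ev \cite{Kondratev} obtained expansions of solutions near the vertex of a self-similar paraboloid in terms of the spectrum of an operator pencil.
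These results do not reach the wider paraboloids for which \eqref{eq:petrovskii} is designed.

Galaktionov \cite{Galaktionov} took up the problem of finding the analogue of \eqref{eq:petrovskii} for $m\ge2$.
Working mainly with $u_t=-u_{xxxx}$, he matched a boundary layer with an eigenfunction expansion and arrived at an oscillatory integral.
He predicted that the curve
\begin{equation}\label{eq:gal}
\abs x=3^{-3/4}\,2^{11/4}\,(-t)^{1/4}\bigl(\log\abs{\log(-t)}\bigr)^{3/4}
\end{equation}
is critical: it becomes regular after an ``oscillatory cut-off'', whereas any larger constant gives an irregular vertex.
Galaktionov and Maz'ya \cite{GM} extended this analysis to semilinear equations.
As they point out, it is formal in the fourth-order case, where the boundary layer and the matching are not justified.

Here we prove a necessary and sufficient criterion for all $m$ and $d$, for every operator $P$ as above, and for all smooth strictly star-shaped cross-sections.
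The predictions concerning \eqref{eq:gal} follow from it.
A matched expansion determines the rate of change of a solution only up to a factor $1+o(1)$, and this is not enough when the rate oscillates.
We work with an exact eigenvalue instead, and show that the remaining error is absolutely integrable in time.

\subsection{Backward paraboloids}
Let $\varrho$ be positively homogeneous of degree one on $\bR^d$, and smooth and positive away from the origin.
Set $D=\{\varrho<1\}$.
For a positive function $\varphi$ on $[0,\infty)$, define
\[
\Omega_\varphi=\{(t,x):-1<t<0,\ x\in R(t)D\},\qquad R(t)=(-t)^\kappa\varphi(\tau),\qquad \tau=-\log(-t).
\]
The variables $t$ and $\tau$ are always related in this way.
Our assumption on the profile $\varphi$ is satisfied by the slowly growing functions considered in \cite{Galaktionov,GM}.

\begin{condition}\label{cond}
The function $\varphi\in C^1([0,\infty))$ is positive and nondecreasing, and $\varphi'(\tau)/\varphi(\tau)\to0$ as $\tau\to\infty$.
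\end{condition}

In particular, $\log\varphi(\tau)=o(\tau)$, and so $R(t)\to0$ as $t\uparrow0$.
We put $\ell_\infty=\lim_{\tau\to\infty}\varphi(\tau)\in(0,\infty]$.

For $u_0\in L^2(R(-1)D)$, the \emph{solution with initial datum $u_0$} is the unique function $u$ such that
\[
Pu=0\quad\text{in }\Omega_\varphi,\qquad u(-1,\cdot)=u_0,
\]
and whose extension by zero lies in $C([-1,t_1];L^2(\bR^d))\cap L^2(-1,t_1;H^m(\bR^d))$ for every $t_1<0$.
Thus $u$ has zero Dirichlet data on the lateral boundary.

\begin{definition}
The vertex of $\Omega_\varphi$ is \emph{regular} if, for every $u_0$, the solution satisfies $u(t,x)\to0$ as $(t,x)\to(0,0)$ in $\Omega_\varphi$.
\end{definition}

In \cite{Galaktionov,GM}, regularity means that $u(t,0)\to0$ for all bounded data.
Theorem~\ref{thm1} shows that, under its hypotheses, the two definitions agree.

\subsection{The rescaled operator}
The function $v(\tau,y)=u(t,(-t)^\kappa y)$ satisfies
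\begin{equation}\label{eq:v}
\partial_\tau v+Av=0\quad\text{for }y\in\varphi(\tau)D,\qquad A=L+\kappa\,y\cdot\nabla.
\end{equation}
Freezing $\varphi$ at a value $\ell$ leads to the eigenvalue problem
\begin{equation}\label{eq:evp}
A\psi=\lambda\psi\quad\text{in }\ell D,\qquad \psi\in H^m_0(\ell D).
\end{equation}
For all large $\ell$, this problem has a unique eigenvalue $\lambda(\ell)$ of least modulus.
It is real and tends to zero as $\ell\to\infty$; see Proposition~\ref{prop:eigen}.

\subsection{Main results and applications}
\begin{theorem}\label{thm1}
There is a finite constant $\ell_*$, depending only on $L$ and $D$, with the following property.
Let $\varphi$ satisfy Condition~\ref{cond} with $\ell_*<\ell_\infty\le\infty$.
Fix $\tau_0$ with $\varphi(\tau_0)\ge\ell_*$, and set
\[
\sI(\tau)=\int_{\tau_0}^\tau\lambda(\varphi(\sigma))\,d\sigma.
\]
Then there are a nonzero bounded linear functional $\sM$ on $L^2(R(-1)D)$ and a constant $C$ such that every solution satisfies
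\begin{equation}\label{eq:main}
\lim_{t\uparrow0}e^{\sI(\tau)}u(t,0)=\sM(u_0),\qquad
\limsup_{t\uparrow0}e^{\sI(\tau)}\sup_x\abs{u(t,x)}\le C\abs{\sM(u_0)}.
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] The vertex is regular if and only if $\sI(\tau)\to+\infty$ as $\tau\to\infty$.
\item[(ii)] All solutions are bounded near the vertex if and only if $\sI$ is bounded below.
\end{enumerate}
\end{theorem}

For the polyharmonic operator in a ball, the integrand can be computed.
Set
\[
\theta=\frac{\pi}{4m-2},\qquad \beta=(2m-1)(2m)^{-\alpha},\qquad \vartheta=(m-1)(m+d-1)\theta,
\]
and let $\abs{S^{d-1}}$ be the area of the unit sphere, with $\abs{S^0}=2$.

\begin{theorem}\label{thm2}
Let $L=(-\Delta)^m$ and $D=B_1$, and write $s=\beta\ell^\alpha$.
If $m\ge2$, there is $b\in\mathbb C$ such that, as $\ell\to\infty$,
\begin{equation}\label{eq:lambda}
\lambda(\ell)=\frac{\abs{S^{d-1}}}{m}\Bigl(\frac{\alpha s}{2\pi}\Bigr)^{d/2}e^{-s\sin\theta}
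\Bigl\{\re\Bigl[\Bigl(1+\frac bs\Bigr)e^{i(s\cos\theta-\vartheta)}\Bigr]+O(s^{-2})\Bigr\}.
\end{equation}
If $m=1$, the same formula holds with an additional factor $1/2$.
\end{theorem}

The size of $\lambda(\varphi)$ is therefore measured by the integral
\[
\sJ(\varphi)=\int_0^\infty\varphi(\tau)^{\alpha d/2}\exp\bigl(-\beta\varphi(\tau)^\alpha\sin\theta\bigr)\,d\tau.
\]
For $m=1$, we have $\cos\theta=\vartheta=0$, and the two theorems give \eqref{eq:petrovskii} for unbounded $\varphi$.
For $m\ge2$, the divergence of $\sJ$ is still necessary for regularity, but it is sufficient only up to a small change of the profile.

\begin{corollary}\label{cor1}
Let $L=(-\Delta)^m$ with $m\ge2$, let $D=B_1$, and let $\varphi$ be unbounded and satisfy Condition~\ref{cond}.
\begin{enumerate}
\item[(i)] If $\sJ(\varphi)<\infty$, the vertex is irregular, and all solutions are bounded near it.
\item[(ii)] If $\sJ(\varphi)=\infty$ and $(\varphi^\alpha)'$ is bounded, there are $\varphi_\pm$ satisfying Condition~\ref{cond} with
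\[
\varphi_-\le\varphi\le\varphi_+\quad\text{for large }\tau,\qquad \varphi_+-\varphi_-\to0,
\]
such that the vertex of $\Omega_{\varphi_+}$ is regular, while $u(t,0)\to\infty$ for some solution in $\Omega_{\varphi_-}$.
\end{enumerate}
\end{corollary}

In (ii), it is the larger domain that has a regular vertex.
For the heat equation, the maximum principle rules this out.

\begin{corollary}\label{cor2}
Let $L=(-\Delta)^m$ with $m\ge2$, let $D=B_1$, and set $K_*=(\beta\sin\theta)^{-1/\alpha}$.
\begin{enumerate}
\item[(i)] Let $\varphi\equiv\ell$. There are arbitrarily large $\ell$ for which the vertex is regular, and arbitrarily large $\ell$ for which some solution grows like a negative power of $\abs t$.
\item[(ii)] Let $\varphi$ satisfy Condition~\ref{cond}, with $\varphi(\tau)=K(\log\tau)^{1/\alpha}$ for large $\tau$. The vertex is irregular for every $K>0$. If $K>K_*$, all solutions are bounded near it. If $K\le K_*$, some solution satisfies
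\[
\liminf_{t\uparrow0}u(t,0)=0,\qquad\limsup_{t\uparrow0}u(t,0)=\infty.
\]
\end{enumerate}
\end{corollary}

For $m=2$, we have $K_*=3^{-3/4}2^{11/4}$, the constant in \eqref{eq:gal}.
Corollary~\ref{cor1}(ii) applies whenever $K\le K_*$, and $\varphi_+$ plays the role of the oscillatory cut-off of \cite{Galaktionov}.

Section~\ref{sec2} collects facts about energy solutions, and Section~\ref{sec3} treats the rescaled operator.
We prove Theorem~\ref{thm1} in Section~\ref{sec4}, and Theorem~\ref{thm2} and the corollaries in Section~\ref{sec5}.

\section{Energy solutions}\label{sec2}
We write $\norm{\cdot}$ for the norm of $L^2(\bR^d)$ and set
\[
\langle y\rangle=(1+\abs y^2)^{1/2},\qquad \fl(u,w)=\sum_{\gamma,\nu} a_{\gamma\nu}\int_{\bR^d}\partial^\gamma u\,\partial^\nu w.
\]
Functions are real unless stated otherwise, and functions on subsets of $\bR^d$ are extended by zero.
The first two lemmas are standard, and we prove them in Appendix~\ref{app}.

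\subsection{Weighted energy estimates}
\begin{lemma}\label{lem:garding}
Let $\Phi$ and $p>0$ be smooth on $\bR^d$, with $\abs{\nabla p}\le p^2$ and $\abs{\nabla^j\Phi}\le\Lambda p^j$ for $1\le j\le m$.
Then every compactly supported $u\in H^m(\bR^d)$ satisfies
\[
\fl(u,e^{-2\Phi}u)\ge c\sum_{j=0}^m\norm{p^{m-j}e^{-\Phi}\nabla^ju}^2-C\norm{p^me^{-\Phi}u}^2,
\]
where $c,C>0$ depend only on $L$ and $\Lambda$.
\end{lemma}

\begin{lemma}\label{lem:evolution}
Let $R$ be positive and $C^1$.
The Dirichlet problem for $P$ in $\{x\in R(t)D\}$ is uniquely solvable in the class $C(L^2)\cap L^2(H^m)$, and its solution operators
\[
S(t,s):L^2(R(s)D)\to L^2(R(t)D),\qquad s\le t,
\]
have dense range.
For smooth $\Phi=\Phi(t,x)$, solutions satisfy
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\norm{e^{-\Phi}u}^2+\fl(u,e^{-2\Phi}u)+\int_{\bR^d}\partial_t\Phi\,e^{-2\Phi}u^2=0.
\end{equation}
If $w$ is in the same class, vanishes outside the domain, and satisfies $Pw=g\in L^2$ inside it, then
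\[
w(t)=S(t,s)w(s)+\int_s^tS(t,s')g(s')\,ds'.
\]
\end{lemma}

Taking $\Phi=0$ shows that $S(t,s)$ is a contraction.
Davies' method \cite{Davies} gives off-diagonal bounds that do not depend on the motion of the boundary.

\begin{lemma}\label{lem:gaffney}
There are $C_1,a_1>0$, depending only on $L$, such that for $x_0\in\bR^d$ and constants $p,r>0$,
\begin{equation}\label{eq:gaffney1}
\norm{S(t,s)f}_{L^2(B_r(x_0))}\le e^{1+pr+C_1p^{2m}(t-s)}\norm{e^{-p\abs{\,\cdot\,-x_0}}f}.
\end{equation}
If $f=0$ in $B_{r+h}(x_0)$, where $h>0$, then
\begin{equation}\label{eq:gaffney2}
\norm{S(t,s)f}_{L^2(B_r(x_0))}\le\exp\bigl(1-a_1h^\alpha(t-s)^{1-\alpha}\bigr)\norm f.
\end{equation}
\end{lemma}
\begin{proof}
Use \eqref{eq:energy} and Lemma~\ref{lem:garding} with $\Phi=\langle p(x-x_0)\rangle$.
Gronwall's inequality gives \eqref{eq:gaffney1}.
Minimizing $C_1p^{2m}(t-s)-ph$ over $p$ gives \eqref{eq:gaffney2}.
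\end{proof}

\subsection{Uniqueness and local boundedness}
We use two classical results.
The first is the uniqueness theorem for the Cauchy problem \cite[Chapter~9]{Friedman}.
A solution of $Pu=0$ in a strip $(t_1,t_2)\times\bR^d$ with zero initial datum vanishes identically if $e^{-k\abs x^\alpha}u$ is integrable over the strip for some $k$.

The second is local boundedness.
Let $G=nD$ with $n\ge1$, and let $w\in C([-1,0];L^2)\cap L^2(-1,0;H^m_0(G))$ solve
\[
\partial_tw+a(t)Lw+\mathbf b(t,x)\cdot\nabla w=0,\qquad \Lambda^{-1}\le a\le\Lambda,\quad\abs{\mathbf b}\le\Lambda,
\]
in $(-1,0)\times G$.
Then
\begin{equation}\label{eq:local}
\abs{w(0,x_0)}\le C\norm w_{L^2((-1,0)\times(G\cap B_1(x_0)))}\qquad(x_0\in G),
\end{equation}
where $C$ depends only on $L$, $D$, and $\Lambda$.
The same bound holds for any solution in $(-1,0)\times B_1(x_0)$, with no boundary condition.
After a change of time that makes $a=1$, this follows from the $L_p$ estimates for the Dirichlet problem \cite{Solonnikov,DK} by localization and a finite bootstrap.
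The constant is independent of $n$ because the boundaries of $nD$ have uniformly smooth charts.

\section{Auxiliary estimates}\label{sec3}
In this section, constants depend only on $L$ and $D$ unless indicated otherwise.

\subsection{A contraction estimate for the rescaled equation}
For a small $\epsilon\in(0,1)$, set
\[
\Phi_0=\epsilon\langle y\rangle^\alpha,\qquad p=1+\epsilon\langle y\rangle^{\alpha-1}.
\]
Let $H=L^2(\bR^d,e^{-2\Phi_0}dy)$, and let $V$ be the space with norm
\[
\norm v_V^2=\sum_{j=0}^m\norm{p^{m-j}\nabla^jv}_H^2.
\]
It contains the constants, and $C_c^\infty(\bR^d)$ is dense in it.
The form of $A$ in $H$ is
\[
\fa(v,\eta)=\fl(v,e^{-2\Phi_0}\eta)+\kappa(y\cdot\nabla v,\eta)_H.
\]
Both terms are bounded on $V\times V$.
For the second, this follows from $\abs y\le C_\epsilon\,p^{m-1}p^m$.

Since $1<\alpha\le2$, Lemma~\ref{lem:garding} applies to $\Phi_0$ and $p$, with constants independent of $\epsilon$.
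Moreover, $p^{2m}\le C(1+\epsilon^{2m}\langle y\rangle^\alpha)$, while
\[
(y\cdot\nabla v,v)_H=\int_{\bR^d}\Bigl(y\cdot\nabla\Phi_0-\frac d2\Bigr)v^2e^{-2\Phi_0},\qquad y\cdot\nabla\Phi_0\ge\epsilon(\langle y\rangle^\alpha-1).
\]
We fix $\epsilon<\min\{a_0/4,a_1\}$ so small that the term of order $\epsilon$ dominates the term of order $\epsilon^{2m}$.
Then, for some $\rho>0$,
\begin{equation}\label{eq:coercive}
\fa(v,v)\ge c\norm v_V^2+\norm v_H^2-C\norm v_{L^2(B_\rho)}^2\qquad(v\in V).
\end{equation}

Set $F^*=e^{2\Phi_0}F$ and $\mu(v)=\int Fv=(v,F^*)_H$.
By \eqref{eq:F}, we have $F^*\in V$ and
\begin{equation}\label{eq:kernel}
\mu(1)=1,\qquad\fa(1,v)=\fa(v,F^*)=0\qquad(v\in V).
\end{equation}

Let $U(\tau,\sigma)$ be the solution operators of \eqref{eq:v} with zero Dirichlet data.
In the variables $(\tau,y)$, the identity \eqref{eq:energy} with weight $\Phi_0$ reads
\begin{equation}\label{eq:energyv}
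\frac12\frac d{d\tau}\norm v_H^2+\fa(v,v)=0.
\end{equation}
In particular, $\norm{U(\tau,\sigma)f}_H\le e^{C(\tau-\sigma)}\norm f_H$.

\begin{lemma}\label{lem:free}
Let $v\in L^\infty(0,T;H)$ be a distributional solution of $\partial_\tau v+Av=0$ in $(0,T)\times\bR^d$ with initial datum $f\in H$.
If $\mu(f)=0$, then for every $r>0$,
\[
\abs{v(\tau,y)}\le C_re^{-\kappa\tau}\norm f_H\qquad(1\le\tau<T,\ \abs y\le r).
\]
\end{lemma}
\begin{proof}
We have $\abs\xi^\alpha\le2\abs x^\alpha+2\abs{x-\xi}^\alpha$ and $4\epsilon<a_0$.
By \eqref{eq:F} and Young's inequality, $e^{-2\epsilon\abs x^\alpha}(\Gamma(t,\cdot)*f)$ is bounded in $L^2$ for $0<t\le1$.
Uniqueness for the Cauchy problem, applied in the original variables, therefore gives
\[
v(\tau,y)=\int_{\bR^d}\bigl[\Gamma(1-e^{-\tau},e^{-\kappa\tau}y-\xi)-\Gamma(1,-\xi)\bigr]f(\xi)\,d\xi,
\]
where we subtracted $\mu(f)=0$.
By the mean value theorem, the bracket is bounded in absolute value by $C_re^{-\kappa\tau}e^{-a_0\abs\xi^\alpha/2}$.
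The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:contraction}
For every $\delta>0$, there are $T\ge1$ and $\ell_1\ge1$, depending only on $\delta$, $L$, and $D$, with the following property.
If $\varphi$ is $C^1$ and $\varphi\ge\ell_1$ on $[\sigma,\sigma+T]$, then
\[
\norm{U(\sigma+T,\sigma)f}_H\le\delta\norm f_H
\]
for all $f\in L^2(\varphi(\sigma)D)$ with $\mu(f)=0$.
\end{lemma}
\begin{proof}
We may take $\sigma=0$.
Fix $T\ge1$, and consider profiles $\varphi_n$ with $\min_{[0,T]}\varphi_n\to\infty$.
Let $v_n$ be corresponding solutions whose initial data satisfy $\norm{f_n}_H=1$ and $\mu(f_n)=0$.
By \eqref{eq:coercive} and \eqref{eq:energyv}, the sequence $v_n$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and
\[
\norm{v_n(T)}_H^2\le e^{-2T}+C\int_0^Te^{-2(T-\tau)}\norm{v_n(\tau)}_{L^2(B_\rho)}^2\,d\tau.
\]
On each fixed ball $B$, the equation bounds $\partial_\tau v_n$ in $L^2(0,T;H^{-m}(B))$ for large $n$.
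By the Aubin--Lions lemma, a subsequence converges in $L^2((0,T)\times B)$ for every $B$.
Its limit $v$ is a solution in the whole space.
The initial datum $f$ of $v$ is a weak limit of $f_n$, so $\norm f_H\le1$ and $\mu(f)=0$.

We use $\norm{v(\tau)}_H\le C$ for $\tau\le1$, and Lemma~\ref{lem:free} for $\tau\ge1$.
Since $\kappa\le1/2$, this gives
\[
\limsup_{n\to\infty}\norm{v_n(T)}_H^2\le Ce^{-2\kappa T}
\]
along the subsequence, with $C$ independent of $T$.
Choose $T$ with $Ce^{-2\kappa T}<\delta^2$.
If no $\ell_1$ had the stated property, we could choose the sequence so that $\norm{v_n(T)}_H>\delta$ for all $n$, a contradiction.
\end{proof}

\subsection{The eigenvalue of least modulus}
Let $V_\ell=H^m_0(\ell D)$, regarded as a closed subspace of $V$.
Choose $\chi_1\in C_c^\infty(D)$ with $\chi_1=1$ on $\frac12D$, and set $\chi_\ell(y)=\chi_1(y/\ell)$.
For some $c_0>0$ and all $\ell\ge1$,
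\begin{equation}\label{eq:tail}
\norm{1-\chi_\ell}_V+\norm{(1-\chi_\ell)F^*}_V\le CE(\ell),\qquad E(\ell):=e^{-c_0\ell^\alpha}.
\end{equation}

\begin{proposition}\label{prop:eigen}
There are $r_0>0$ and $\ell_0\ge1$ such that, for $\ell\ge\ell_0$, problem \eqref{eq:evp} has exactly one eigenvalue $\lambda(\ell)$ in the disk $\abs\lambda<r_0$.
It is real and continuous in $\ell$, and its eigenspace is spanned by a real function $\psi_\ell$ with $\mu(\psi_\ell)=1$.
The map $\ell\mapsto\psi_\ell$ is continuous into $V$ and $C^1$ into $H$, and
\begin{equation}\label{eq:eigen}
\abs{\lambda(\ell)}+\norm{\psi_\ell-1}_V+\norm{\partial_\ell\psi_\ell}_H\le CE(\ell).
\end{equation}
Moreover, there is $\psi_\ell^*\in V_\ell$ such that
\begin{equation}\label{eq:adjoint}
\fa(\eta,\psi_\ell^*)=\lambda(\ell)(\eta,\psi_\ell^*)_H\quad(\eta\in V_\ell),\qquad\norm{\psi_\ell^*-F^*}_V\le CE(\ell).
\end{equation}
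\end{proposition}

\begin{proof}
We treat \eqref{eq:evp} as a Galerkin approximation of the problem on $\bR^d$.

\subsubsection*{Step 1. Uniform invertibility.}
Set $\fb(v,\eta)=\fa(v,\eta)+\mu(v)(1,\eta)_H$.
Suppose that $v\in V$ and $\fb(v,\eta)=0$ for all $\eta\in V$.
Taking $\eta=F^*$ gives $\mu(v)=0$.
Hence $Av=0$, and Lemma~\ref{lem:free}, applied to this stationary solution, shows that $v=0$.

We claim that, for large $\ell$,
\[
\norm v_V\le C\norm{\fb(v,\cdot)}_{V_\ell'}\qquad(v\in V_\ell).
\]
We argue as in Schatz \cite{Schatz}.
If the claim fails, there are $\ell_n\to\infty$ and $v_n\in V_{\ell_n}$ with $\norm{v_n}_V=1$ and $\norm{\fb(v_n,\cdot)}_{V_{\ell_n}'}\to0$.
Any weak limit $v$ of $v_n$ satisfies $\fb(v,\eta)=0$ for $\eta\in C_c^\infty$, and so $v=0$.
Thus $\mu(v_n)\to0$, and $v_n\to0$ in $L^2(B_\rho)$ by Rellich's theorem.
Since $\fb(v_n,v_n)\to0$, this contradicts \eqref{eq:coercive}.
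By the Fredholm alternative, $\fb$ defines isomorphisms $V_\ell\to V_\ell'$ with uniformly bounded inverses.

We extend all forms, including $(\cdot,\cdot)_H$, bilinearly to complex functions.
There is $r_0\in(0,1/4)$ such that the same uniform invertibility holds for
\[
\fb_{z,\lambda}(v,\eta)=\fb(v,\eta)+(e^{-2mz}-1)\,\fl(v,e^{-2\Phi_0}\eta)-\lambda(v,\eta)_H,
\]
and hence for its transpose, whenever $z,\lambda\in\mathbb C$ and $\abs z,\abs\lambda\le2r_0$.

\subsubsection*{Step 2. The eigenpair.}
Let $\psi\in V_\ell$ solve
\begin{equation}\label{eq:bordered}
\fb_{z,\lambda}(\psi,\eta)=(1,\eta)_H\qquad(\eta\in V_\ell).
\end{equation}
It is holomorphic in $(z,\lambda)$.
By \eqref{eq:kernel}, the constant $k=(1-\lambda)^{-1}$ satisfies the same identity for all $\eta\in V$.
Thus $\fb_{z,\lambda}(\psi-k\chi_\ell,\eta)=k\,\fb_{z,\lambda}(1-\chi_\ell,\eta)$ for $\eta\in V_\ell$, and \eqref{eq:tail} gives
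\[
\norm{\psi-k}_V\le CE(\ell),\qquad\mu(\psi)-1=\frac\lambda{1-\lambda}+O(E(\ell)).
\]
By Rouch\'e's theorem, for large $\ell$ the equation $\mu(\psi)=1$ has exactly one root $\lambda_{\ell,z}$ in $\abs\lambda<r_0$.
The root is simple, hence holomorphic in $z$, and it is real for real $z$.
Denote the corresponding solution of \eqref{eq:bordered} by $\psi_{\ell,z}$.
Then
\begin{equation}\label{eq:zbound}
\abs{\lambda_{\ell,z}}+\norm{\psi_{\ell,z}-1}_V\le CE(\ell)\qquad(\abs z\le r_0).
\end{equation}
Since $\mu(\psi_{\ell,z})=1$, the pair $(\lambda_{\ell,z},\psi_{\ell,z})$ solves
\begin{equation}\label{eq:zevp}
e^{-2mz}L\psi+\kappa\,y\cdot\nabla\psi=\lambda\psi\quad\text{in }\ell D.
\end{equation}

Conversely, let $v\in V_\ell\setminus\{0\}$ solve \eqref{eq:zevp} with $\abs\lambda<r_0$.
Then $\fb_{z,\lambda}(v,\eta)=\mu(v)(1,\eta)_H$ for $\eta\in V_\ell$.
By Step~1, $\mu(v)\ne0$, and $v/\mu(v)$ solves \eqref{eq:bordered}.
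Hence $\lambda=\lambda_{\ell,z}$ and $v=\mu(v)\psi_{\ell,z}$.
We set $\lambda(\ell)=\lambda_{\ell,0}$ and $\psi_\ell=\psi_{\ell,0}$.

\subsubsection*{Step 3. Dependence on $\ell$.}
For small real $z$, the function $\tilde\psi_z(y)=\psi_{\ell,z}(e^{-z}y)$ solves \eqref{eq:evp} in $e^z\ell D$, by \eqref{eq:zevp}.
Therefore
\[
\lambda(e^z\ell)=\lambda_{\ell,z},\qquad\psi_{e^z\ell}=\tilde\psi_z/\mu(\tilde\psi_z).
\]
The map $z\mapsto\psi_{\ell,z}$ is smooth into $H^m(\bR^d)$, with supports in a fixed bounded set.
Hence $z\mapsto\tilde\psi_z$ is continuous into $V$ and $C^1$ into $H$, and
\[
\ell\,\partial_\ell\psi_\ell=\xi-\mu(\xi)\psi_\ell,\qquad\xi=\partial_z\psi_{\ell,z}\big|_{z=0}-y\cdot\nabla\psi_\ell.
\]
By \eqref{eq:zbound} and Cauchy's estimate, the first term of $\xi$ is $O(E(\ell))$ in $H$.
The second has norm at most $C\ell\norm{\psi_\ell-1}_V$.
This proves \eqref{eq:eigen}.

\subsubsection*{Step 4. The adjoint eigenfunction.}
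With $\lambda=\lambda(\ell)$, let $\psi_\ell^*\in V_\ell$ solve $\fb_{0,\lambda}(\eta,\psi_\ell^*)=\mu(\eta)$ for $\eta\in V_\ell$.
By \eqref{eq:kernel}, the function $F^*/(1-\lambda)$ satisfies this identity for all $\eta\in V$.
The bound in \eqref{eq:adjoint} follows as in Step~2.
Taking $\eta=\psi_\ell$ and using \eqref{eq:bordered}, we get $(1,\psi_\ell^*)_H=1$.
The defining identity then reduces to the equation in \eqref{eq:adjoint}.
\end{proof}

We put $\lambda(\infty)=0$ and $\psi_\infty=1$.
The interior form of \eqref{eq:local}, applied to $e^{-\tau\lambda(\ell)}\psi_\ell-1$, shows that $\psi_\ell(0)\to1$ as $\ell\to\infty$.

\section{The regularity criterion}\label{sec4}
By \eqref{eq:eigen}, there is a constant $C_2$ such that
\begin{equation}\label{eq:split}
\abs{\mu(g)}+\norm{g-\mu(g)\psi_\ell}_H\le C_2\norm g_H\qquad(g\in H,\ \ell\ge\ell_0).
\end{equation}
Let $T$ and $\ell_1$ be given by Lemma~\ref{lem:contraction} with $\delta=1/(4C_2)$.
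Choose $\ell_*\ge\max\{\ell_0,\ell_1\}$ so that
\[
B_1\subset\ell D,\qquad T\abs{\lambda(\ell)}\le\log2,\qquad\psi_\ell(0)\ge\tfrac12\qquad(\ell\ge\ell_*).
\]
In the rest of this section, $\varphi$, $\tau_0$, and $\sI$ are as in Theorem~\ref{thm1}.

\subsection{Asymptotics in the weighted space}
The next proof is a discrete argument of the kind used in Levinson's theorem \cite{Levinson}.
The summability it requires comes from the integrability of $\norm{\partial_\ell\psi_\ell}_H$ in $\ell$, so it holds however slowly $\varphi$ grows.

\begin{proposition}\label{prop:asymptotic}
There is a nonzero bounded linear functional $M$ on $L^2(R(-1)D)$ such that, for every solution and every $N\ge0$,
\[
\lim_{\tau\to\infty}\varphi(\tau)^N\norm{e^{\sI(\tau)}v(\tau)-M(u_0)\psi_{\varphi(\tau)}}_H=0.
\]
\end{proposition}

\begin{proof}
For $\tau_0\le\sigma\le\tau$, set $\tilde U(\tau,\sigma)=e^{\sI(\tau)-\sI(\sigma)}U(\tau,\sigma)$.
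The function $\Psi(\tau)=e^{-\sI(\tau)}\psi_{\varphi(\tau)}$ has zero Dirichlet data and satisfies
\[
\partial_\tau\Psi+A\Psi=e^{-\sI(\tau)}\varphi'(\tau)\,\partial_\ell\psi_\ell\big|_{\ell=\varphi(\tau)}\quad\text{for }y\in\varphi(\tau)D.
\]
Since $\varphi'\ge0$, Duhamel's formula and \eqref{eq:eigen} give
\begin{equation}\label{eq:defect}
\norm{\tilde U(\tau,\sigma)\psi_{\varphi(\sigma)}-\psi_{\varphi(\tau)}}_H\le C\int_{\varphi(\sigma)}^{\varphi(\tau)}E(\ell)\,d\ell\qquad(\sigma\le\tau\le\sigma+T).
\end{equation}

Let $\tau_k=\tau_0+kT$ and $\varphi_k=\varphi(\tau_k)$, and write
\[
e^{\sI(\tau_k)}v(\tau_k)=M_k\psi_{\varphi_k}+f_k,\qquad M_k\in\bR,\quad\mu(f_k)=0.
\]
Then
\[
(M_{k+1}-M_k)\psi_{\varphi_{k+1}}+f_{k+1}=M_k\bigl(\tilde U(\tau_{k+1},\tau_k)\psi_{\varphi_k}-\psi_{\varphi_{k+1}}\bigr)+\tilde U(\tau_{k+1},\tau_k)f_k.
\]
By Lemma~\ref{lem:contraction} and the choice of $\ell_*$, the last term has norm at most $2\delta\norm{f_k}_H$.
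Thus \eqref{eq:split} and \eqref{eq:defect} yield
\begin{equation}\label{eq:recursion}
\abs{M_{k+1}-M_k}+\norm{f_{k+1}}_H\le\delta_k\abs{M_k}+\tfrac12\norm{f_k}_H,\qquad\delta_k=C\int_{\varphi_k}^{\varphi_{k+1}}E(\ell)\,d\ell.
\end{equation}
Set $\Sigma_k=\sum_{j\ge k}\delta_j=C\int_{\varphi_k}^{\ell_\infty}E(\ell)\,d\ell$.
Whether $\ell_\infty$ is finite or not, $\varphi_k^N\Sigma_k\to0$ for every $N$.

By \eqref{eq:recursion}, the quantity $\abs{M_j}+\norm{f_j}_H$ grows by at most the factor $1+\delta_j$ at the $j$-th step.
Summing \eqref{eq:recursion}, we then obtain
\begin{equation}\label{eq:variation}
\sum_{j\ge k}\abs{M_{j+1}-M_j}\le\Sigma_ke^{\Sigma_k}\bigl(\abs{M_k}+\norm{f_k}_H\bigr)+\tfrac12\norm{f_k}_H.
\end{equation}
Hence $M(u_0)=\lim_kM_k$ exists and is a bounded linear functional of $u_0$.

Since $\varphi_{k+1}/\varphi_k\to1$, the numbers $x_k=\varphi_k^N\norm{f_k}_H$ satisfy $x_{k+1}\le\frac34x_k+o(1)$ for large $k$.
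Therefore $x_k\to0$, and \eqref{eq:variation} gives $\varphi_k^N\abs{M_k-M(u_0)}\to0$.
For $\tau_k\le\tau\le\tau_{k+1}$, we have
\[
\norm{e^{\sI(\tau)}v(\tau)-M_k\psi_{\varphi(\tau)}}_H\le C\bigl(\delta_k\abs{M_k}+\norm{f_k}_H\bigr)
\]
by \eqref{eq:defect}.
This proves the stated limit.

It remains to show that $M\ne0$.
Fix $k$ with $\Sigma_ke^{\Sigma_k}<1$.
The argument above also applies to solutions that start at time $\tau_k$, and $\lim_jM_j$ is a bounded linear functional of $v(\tau_k)\in L^2(\varphi_kD)$.
For the datum with $M_k=1$ and $f_k=0$, it is nonzero by \eqref{eq:variation}.
Since $U(\tau_k,0)$ has dense range by Lemma~\ref{lem:evolution}, we conclude that $M\ne0$.
\end{proof}

\subsection{A bound up to the lateral boundary}
When $\varphi$ is unbounded, the weight of $H$ is exponentially small at the lateral boundary, and a separate argument is needed there.
We split the boundary at twice the time remaining to the vertex.
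Going backward in time, the later part recedes at a linear rate, and the earlier part is far away.
Jung, Kim, and Lee \cite[Lemma~3.1]{JKL} use this splitting to construct barriers in heat balls for second-order equations.
Here Lemma~\ref{lem:gaffney} takes the place of barriers.

\begin{proposition}\label{prop:sup}
If $\ell_\infty=\infty$, every solution satisfies
\[
\limsup_{t\uparrow0}e^{\sI(\tau)}\sup_x\abs{u(t,x)}\le C\abs{M(u_0)}.
\]
\end{proposition}

\begin{proof}
Write $M=M(u_0)$.
Let $\tau^\circ$ be large, and set
\[
\ell=\varphi(\tau^\circ),\qquad n=\ell^\alpha,\qquad\tau'=\tau^\circ-2m\log\ell.
\]
Below, $o(1)$ refers to the limit $\tau^\circ\to\infty$.
By Condition~\ref{cond}, $\tau'\to\infty$, so we may assume that $\varphi'/\varphi\le\kappa/2$ on $[\tau',\infty)$.
Then $\varphi(\tau')\ge\ell^{1/2}$, and \eqref{eq:eigen} gives
\begin{equation}\label{eq:close}
\abs{\sI(\tau^\circ)-\sI(\tau')}\le CE(\ell^{1/2})\log\ell=o(1).
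\end{equation}

We apply a dilation $(t,x)\mapsto(k^{2m}t,kx)$ that moves the time corresponding to $\tau^\circ$ to $t^\circ=-n$, and keep the names $u$, $R$, and $S$.
Now $R(t)=\abs t^\kappa\varphi(\tau)$ with $\tau=\tau^\circ+\log(n/\abs t)$.
Thus $R(t^\circ)=n$, and $\tau'$ corresponds to $t'=-n^{2m}$.
On $[t',t^\circ]$, we have
\begin{equation}\label{eq:speed}
\frac\kappa2\,\frac{R(t)}{\abs t}\le-R'(t)\le\kappa\,\frac{R(t)}{\abs t}\le1,
\end{equation}
where the last inequality holds because $R(t)/\abs t$ is increasing.

Choose a smooth $\zeta$ with $\zeta=0$ on $(-\infty,1/2]$ and $\zeta=1$ on $[1,\infty)$, and set
\[
\chi(t,x)=\zeta(R(t)-\varrho(x)),\qquad g=P\chi,\qquad w=e^{\sI(\tau')}u-M\chi.
\]
By \eqref{eq:speed}, $\abs g\le C$ for $t'\le t\le t^\circ$, and $g(t,\cdot)$ is supported in $\{R(t)-1\le\varrho\le R(t)\}$.
Lemma~\ref{lem:evolution} gives
\begin{equation}\label{eq:duhamel}
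w(t)=S(t,t')w(t')-M\int_{t'}^tS(t,s)g(s)\,ds.
\end{equation}
Fix $x_0\in nD$ and $t\in[t^\circ-1,t^\circ]$, and let $B=B_r(x_0)$ with $r=1+\operatorname{diam}D$.
We estimate \eqref{eq:duhamel} in $L^2(B)$, uniformly in $x_0$ and $t$.

\subsubsection*{Step 1. The initial term.}
At time $t'$, the rescaled variable is $y=x/n$, and $\chi(t',ny)=1$ for $\varrho(y)\le\varphi(\tau')-1$.
By Proposition~\ref{prop:asymptotic} and \eqref{eq:eigen},
\[
\norm{w(t',n\,\cdot)}_H=o(\ell^{-N})\qquad\text{for every }N.
\]
Decompose $w(t')$ over the shells $\{jn\le\abs x<(j+1)n\}$, $j\ge0$.
We have $B\subset B_{2rn}(0)$ and $t-t'\le n^{2m}$.
Using \eqref{eq:gaffney2} for $j>2r$ and contractivity for the other shells, we get
\[
\norm{S(t,t')w(t')}_{L^2(B)}\le Cn^{d/2}\norm{w(t',n\,\cdot)}_H\sum_{j=0}^\infty e^{-a_1(j-2r)_+^\alpha+\epsilon(j+2)^\alpha}=o(1).
\]
The series converges because $\epsilon<a_1$.

\subsubsection*{Step 2. The times $t'\le s\le2t^\circ$.}
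By \eqref{eq:speed}, $R(s)\ge2^{\kappa/2}n$.
Since $\varrho$ is Lipschitz, the support of $g(s)$ is at distance at least $cR(s)$ from $B$ when $n$ is large.
Moreover, $t-s\le\abs s$ and
\[
R(s)^\alpha\abs s^{1-\alpha}\ge\varphi(\tau')^\alpha\ge n^{1/2},\qquad\norm{g(s)}\le C(n\ell)^{d/2}.
\]
Hence \eqref{eq:gaffney2} gives
\[
\int_{t'}^{2t^\circ}\norm{S(t,s)g(s)}_{L^2(B)}\,ds\le Cn^{2m}(n\ell)^{d/2}e^{-c\sqrt n}=o(1).
\]

\subsubsection*{Step 3. The times $2t^\circ\le s\le t$.}
On $[2t^\circ,t^\circ]$, we have $-R'\ge\kappa/4$.
Thus $\abs{x-x_0}\ge c(t^\circ-s)-C$ on the support of $g(s)$.
By \eqref{eq:gaffney1},
\[
\norm{S(t,s)g(s)}_{L^2(B)}\le C_p\exp\bigl((C_1p^{2m}-cp/2)(t^\circ-s)\bigr).
\]
Fix $p>0$ so small that $C_1p^{2m}<cp/2$.
The integral over these times is then bounded by a constant.

The three steps give $e^{\sI(\tau')}\norm{u(t)}_{L^2(B)}\le C\abs M+o(1)$.
The function $\tilde u(t,x)=u(t,R(t)x/n)$ has zero Dirichlet data and satisfies
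\[
\partial_t\tilde u+(n/R)^{2m}L\tilde u-(R'/R)\,x\cdot\nabla\tilde u=0\quad\text{in }(t^\circ-1,t^\circ)\times nD.
\]
Here $n\le R\le n+1$, the drift is bounded independently of $n$, and $R(t)x/n\in B$ for $x\in nD\cap B_1(x_0)$.
By \eqref{eq:local} and \eqref{eq:close}, we obtain $e^{\sI(\tau^\circ)}\abs{u(t^\circ,x_0)}\le C\abs M+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
As $\tau\to\infty$, we have $\lambda(\varphi(\tau))\to\lambda(\ell_\infty)$, and $\psi_{\varphi(\tau)}\to\psi_{\ell_\infty}$ in $H$.
By Proposition~\ref{prop:asymptotic}, the functions
\[
(\sigma,y)\mapsto e^{\sI(\tau)}v(\tau+\sigma,y)-M(u_0)e^{-\sigma\lambda(\ell_\infty)}\psi_{\ell_\infty}(y)
\]
tend to zero in $L^2(-1,0;H)$.
They are annihilated by $\partial_\sigma+A$ in $(-1,0)\times B_1$.
The interior form of \eqref{eq:local} gives the limit in \eqref{eq:main} with $\sM=\psi_{\ell_\infty}(0)M$.
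This functional is nonzero, since $\psi_{\ell_\infty}(0)\ge1/2$.

If $\ell_\infty=\infty$, the inequality in \eqref{eq:main} is Proposition~\ref{prop:sup}.
If $\ell_\infty<\infty$, it follows from the convergence above and \eqref{eq:local}, applied to $\tilde v(\tau,z)=v(\tau,\varphi(\tau)z)$.
Indeed, this function solves
\[
\partial_\tau\tilde v+\varphi^{-2m}L\tilde v+(\kappa-\varphi'/\varphi)\,z\cdot\nabla\tilde v=0\quad\text{for }z\in D.
\]
In (i) and (ii), sufficiency follows from the inequality in \eqref{eq:main}.
Necessity follows from the limit in \eqref{eq:main} with any $u_0$ for which $\sM(u_0)\ne0$.
By density, such a datum can be taken smooth and compactly supported.
\end{proof}

\section{The polyharmonic operator and applications}\label{sec5}
Let $L=(-\Delta)^m$ and $D=B_1$.
We write
\[
r=\abs y,\qquad s=\beta r^\alpha,\qquad q=\frac{ds}{dr}=(\kappa r)^{1/(2m-1)},
\]
so that $\alpha s=rq=2mq^{2m}$.
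The roots of $\omega^{2m-1}=(-1)^{m+1}$ with positive real part are
\[
\omega_j=e^{2i(2j-m-1)\theta},\qquad1\le j\le m.
\]
We have $\omega_1=\bar\omega_m=\sin\theta-i\cos\theta$, and $\re\omega_j>\sin\theta$ for $1<j<m$.

\subsection{Asymptotics of the eigenvalue}
Define
\[
F_1(r)=(2m-1)^{-1/2}\,r^{-d}\Bigl(\frac{\alpha s}{2\pi}\Bigr)^{d/2}e^{-\omega_1s-i(m-1)d\theta}.
\]
If $m=1$, then $F=F_1$.
For $m\ge2$, the asymptotics of $F$ are classical \cite{EP}.
We need them with derivatives and with the exact constant, so a proof is included in Appendix~\ref{app}.

\begin{lemma}\label{lem:saddle}
Let $m\ge2$, $k\ge0$, and $j\in\{0,1\}$.
As $r\to\infty$,
\[
\partial_r^j\Delta^kF=2\re\bigl[(-q\omega_1)^{2k+j}F_1\bigr]+o\bigl(q^{2k+j}\abs{F_1}\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We build the boundary layer described in \cite{Galaktionov} from exact solutions of $Ag=0$, and test it against $\psi_\ell^*$.

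\subsubsection*{Step 1. Radial solutions.}
On radial functions,
\[
r^{2m}\Delta^m=\prod_{k=0}^{m-1}(r\partial_r-2k)(r\partial_r-2k+d-2).
\]
Since $r\partial_r=\alpha s\,\partial_s$ and $\kappa r^{2m}=(\alpha s)^{2m-1}$, the equation $Ag=0$ takes the form
\[
\partial_s^{2m}g+\sum_{k=1}^{2m}b_ks^{-k}\partial_s^{2m-k}g+(-1)^m\partial_sg=0
\]
with real constants $b_k$.
The limiting characteristic polynomial $\omega^{2m}+(-1)^m\omega$ has simple roots.
By the theorem on irregular singular points with distinct leading eigenvalues \cite[Theorem~12.3]{Wasow}, there are solutions $g_1,\dots,g_m$ on $(0,\infty)$ with asymptotic expansions
\begin{equation}\label{eq:gj}
\partial_s^kg_j\sim e^{\omega_js}s^{\sigma_j}\Bigl(\omega_j^k+\sum_{n\ge1}b_{jkn}s^{-n}\Bigr),\qquad0\le k<2m,
\end{equation}
for some $\sigma_j,b_{jkn}\in\mathbb C$.
We may assume that $g_{m+1-j}=\bar g_j$.
From now on, we regard $g_j$ as a function of $r$.

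Let $\zeta$ be smooth and radial, with $\zeta=0$ on $B_{1/2}$ and $\zeta=1$ outside $B_1$.
Then $A(\zeta g_j)\in C_c^\infty(\bR^d)$.
Set $\gamma_j=\mu(A(\zeta g_j))$.
By \eqref{eq:F} and Green's formula, for every $r>1$,
\[
\gamma_1=\abs{S^{d-1}}r^{d-1}\Bigl\{\kappa rg_1F+(-1)^m\sum_{k=0}^{m-1}\bigl[(\partial_r\Delta^kg_1)\Delta^{m-1-k}F-(\Delta^kg_1)\partial_r\Delta^{m-1-k}F\bigr]\Bigr\}.
\]
We insert \eqref{eq:gj} and Lemma~\ref{lem:saddle}, and use $q^{2m-1}=\kappa r$.
To leading order, the coefficients of $\kappa rg_1F_1$ and, when $m\ge2$, of $\kappa rg_1\bar F_1$ inside the braces are
\[
1+(-1)^m\sum_{k=0}^{2m-1}\omega_1^k\omega^{2m-1-k},
\]
with $\omega=\omega_1$ and $\omega=\bar\omega_1$, respectively.
The first equals $1-2m$.
The second vanishes, since the sum is $(\omega_1^{2m}-\bar\omega_1^{2m})/(\omega_1-\bar\omega_1)=(-1)^{m+1}$.
Hence
\[
\gamma_1=-\alpha^{-1}\abs{S^{d-1}}\,r^dg_1F_1\,(1+o(1)).
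\]
In particular, $\gamma_1\ne0$ and $\sigma_1=-d/2$.
The expansion \eqref{eq:gj} now improves this to
\begin{equation}\label{eq:gamma}
-\frac{\gamma_1}{g_1(r)}=\frac{\abs{S^{d-1}}}\alpha\,r^dF_1(r)\Bigl(1+\frac{b'}s+O(s^{-2})\Bigr)
\end{equation}
with some $b'\in\mathbb C$.

\subsubsection*{Step 2. The boundary layer.}
Let $s=\beta\ell^\alpha$, and define $c_j=c_j(\ell)$ by
\[
\sum_{j=1}^mc_j\,\frac{\partial_s^kg_j}{g_j}\Big|_{r=\ell}=\begin{cases}1,&k=0,\\0,&1\le k<m.\end{cases}
\]
By \eqref{eq:gj}, the matrix of this system has an expansion in powers of $1/s$ whose leading term is the Vandermonde matrix $(\omega_j^k)$.
Thus, for large $\ell$, the $c_j$ are well defined and have such expansions, and $c_m=\bar c_1$.
By Lagrange interpolation,
\begin{equation}\label{eq:c1}
\lim_{\ell\to\infty}c_1=\prod_{j=2}^m\frac{\omega_j}{\omega_j-\omega_1}=\prod_{k=1}^{m-1}\frac1{1-e^{-4ik\theta}}=\frac{e^{-i(m-1)^2\theta}}{\sqrt{2m-1}}.
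\end{equation}
The last equality uses $1-e^{-4ik\theta}=2\sin(2k\theta)e^{i(2m-1-2k)\theta}$ and $\prod_{k=1}^{m-1}2\sin\frac{k\pi}{2m-1}=\sqrt{2m-1}$.

The function
\[
\Psi=1-\sum_{j=1}^m\frac{c_j}{g_j(\ell)}\,\zeta g_j\quad\text{in }B_\ell,\qquad\Psi=0\quad\text{outside }B_\ell,
\]
belongs to $V_\ell$.
By \eqref{eq:gj}, $\abs{\Psi-1}\le C\ell^Ce^{-c(\ell^\alpha-r^\alpha)}$ in $B_\ell$.
Taking the weight into account, we get $\norm{\Psi-1}_H=O(e^{-cs})$.
Hence $(\Psi,\psi_\ell^*)_H=1+O(e^{-cs})$ by \eqref{eq:adjoint}.
Using \eqref{eq:adjoint} with $\eta=\Psi$ and integrating by parts in $B_\ell$, we find
\[
\lambda(\ell)(\Psi,\psi_\ell^*)_H=-\sum_{j=1}^m\frac{c_j}{g_j(\ell)}\bigl(A(\zeta g_j),\psi_\ell^*\bigr)_H=-\sum_{j=1}^m\frac{c_j}{g_j(\ell)}\bigl(\gamma_j+O(E(\ell))\bigr).
\]
The terms with $1<j<m$ are exponentially smaller than $e^{-s\sin\theta}$.
For $m\ge2$, the terms with $j=1$ and $j=m$ are complex conjugates, and so
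\[
\lambda(\ell)=-2\re\frac{c_1\gamma_1}{g_1(\ell)}+O\bigl(e^{-(\sin\theta+c)s}\bigr).
\]
Since $\alpha(2m-1)=2m$, formulas \eqref{eq:gamma} and \eqref{eq:c1} give \eqref{eq:lambda}.
For $m=1$, the sum has one term, and the factor $2$ is absent.
\end{proof}

\subsection{Regular and irregular profiles}
\begin{proof}[Proof of Corollary~\ref{cor1}]
If $\sJ(\varphi)<\infty$, then $\sI$ has a finite limit by \eqref{eq:lambda}.
Part (i) follows from Theorem~\ref{thm1}.

For (ii), put $s(\tau)=\beta\varphi(\tau)^\alpha$, $h=2\pi/\cos\theta$, and $s_n=nh+\vartheta/\cos\theta$.
Fix a large $n_0$.
For $n\ge n_0$, let $\tau_n$ be the first time at which $s(\tau)=s_n$.
Since $s'$ is bounded, $\tau_{n+1}-\tau_n\ge\delta$ for some $\delta>0$.
Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[\delta,\infty)$.
Define
\[
s_+(\tau)=s_{n_0+2}+h\sum_{n>n_0}\eta(\tau-\tau_n),\qquad s_-=s_+-\tfrac52h,\qquad\varphi_\pm=(s_\pm/\beta)^{1/\alpha}.
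\]
The functions $s_\pm$ are positive and nondecreasing, tend to infinity, and have bounded derivatives.
Hence $\varphi_\pm$ satisfy Condition~\ref{cond}.
On $[\tau_n,\tau_{n+1}]$, we have $s_n\le s\le s_{n+1}\le s_+\le s_{n+2}$.
Thus $\varphi_-\le\varphi\le\varphi_+$ for large $\tau$, and $\varphi_+-\varphi_-\to0$ because $\alpha>1$.

The intervals $[\tau_n,\tau_n+\delta]$ make a finite total contribution to $\sJ(\varphi)$ and to $\int\abs{\lambda(\varphi_\pm)}\,d\tau$.
Outside them, $\cos(s_\pm\cos\theta-\vartheta)=\pm1$.
By \eqref{eq:lambda}, $\pm\lambda(\varphi_\pm)\ge cs^{d/2}e^{-s\sin\theta}$ there, for large $\tau$.
Since $\sJ(\varphi)=\infty$, the integral $\sI$ tends to $+\infty$ for $\varphi_+$ and to $-\infty$ for $\varphi_-$.
Theorem~\ref{thm1} gives both assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
If $\varphi\equiv\ell>\ell_*$, then $e^{-\sI(\tau)}$ is a constant multiple of $\abs t^{\lambda(\ell)}$.
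By \eqref{eq:lambda}, $\lambda(\ell)$ takes both signs for arbitrarily large $\ell$.
This proves (i).

In (ii), $\sJ(\varphi)<\infty$ exactly when $K>K_*$, and then Corollary~\ref{cor1}(i) applies.
Let $K\le K_*$.
With $s=\beta\varphi(\tau)^\alpha$, we have $\tau=e^{ks}$ for large $\tau$, where $k=(\beta K^\alpha)^{-1}\ge\sin\theta$.
We substitute \eqref{eq:lambda} into $\sI$ and integrate the two oscillating terms by parts.
Since $\int_1^s\sigma^{d/2-1}\,d\sigma$ has the same order as $s^{d/2}$, we integrate the term with $s^{d/2}$ by parts twice.
The remaining integrands are $O(s^{d/2-2}e^{(k-\sin\theta)s})$, and we obtain
\[
\sI(\tau)=Cs^{d/2}e^{(k-\sin\theta)s}\Bigl\{\re\frac{e^{i(s\cos\theta-\vartheta)}}{k-\omega_1}+o(1)\Bigr\},\qquad C>0.
\]
As $\cos\theta>0$, it follows that $\liminf\sI=-\infty$ and $\limsup\sI=+\infty$.
By \eqref{eq:main}, any solution with $\sM(u_0)=1$ has the stated behavior.
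\end{proof}

\appendix
\section{Proofs of the standard lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:garding}]
By density, we may take $u\in C_c^\infty$.
Set $f=e^{-\Phi}u$ and $X_j=\norm{p^{m-j}\nabla^jf}$.
Integration by parts and $\abs{\nabla p}\le p^2$ give $X_j^2\le CX_{j-1}(X_j+X_{j+1})$ for $0<j<m$.
By induction, $X_j\le\delta X_m+C_\delta X_0$ for $j<m$ and every $\delta>0$.
The Leibniz rule and Plancherel's theorem now yield
\[
\fl(e^\Phi f,e^{-\Phi}f)\ge\fl(f,f)-C\sum_{\substack{j,k\le m\\ j+k<2m}}X_jX_k\ge c\sum_{j=0}^mX_j^2-CX_0^2.
\]
Finally, $\norm{p^{m-j}e^{-\Phi}\nabla^ju}\le C\sum_{k\le j}X_k$ by the Leibniz rule.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:evolution}]
The substitution $\tilde u(t,z)=u(t,R(t)z)$ turns $Pu=0$ into
\[
\partial_t\tilde u+R^{-2m}L\tilde u-(R'/R)\,z\cdot\nabla\tilde u=0\quad\text{for }z\in D.
\]
Existence, uniqueness, and Duhamel's formula follow from Lions' theorem in $L^2(H^m_0(D))\cap H^1(H^{-m}(D))$; see \cite[Chapter~3]{LM}.
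Set $W=R^de^{-2\Phi(t,Rz)}$.
Then $\partial_tW=(R'/R)\operatorname{div}(zW)-2(\partial_t\Phi)W$.
When we differentiate $\int_DW\tilde u^2$, the first of these terms cancels the drift, and \eqref{eq:energy} results.

Suppose that $g\in L^2(D)$ is orthogonal to the range of the transformed solution operator from time $s$ to time $t$.
Let $w$ solve the adjoint Dirichlet problem with $w(t)=g$.
By duality, $w(s)=0$.
Let $L_D$ be the positive self-adjoint Dirichlet realization of $L$ in $L^2(D)$.
After reversing and reparametrizing time, $w$ satisfies
\[
\norm{w'+L_Dw}\le C\norm{L_D^{1/2}w}.
\]
By maximal regularity, $w'$ and $L_Dw$ are square integrable away from the initial time.
By the backward uniqueness theorem of Lions and Malgrange \cite{LMal}, a function with these properties that vanishes at the final time vanishes identically.
Hence $g=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:saddle}]
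In the integral $F(re_1)=(2\pi)^{-d}\int e^{ir\xi_1-\abs\xi^{2m}}d\xi$, put $\xi=qz$ and shift the contour in $z_1$.
This gives
\[
F(re_1)=\frac{q^d}{(2\pi)^d}\int_{\bR^d+i(\sin\theta)e_1}e^{q^{2m}h(z)}\,dz,\qquad h(z)=2miz_1-(z\cdot z)^m.
\]
Write $z=(z_1,z')$ and $z\cdot z=w^2$.
Since $2(\im w)^2=\abs{w^2}-\re w^2$, we have $\abs{\im w}\le\sin\theta$, with equality only if $z'=0$.
If $w$ is real, then $\re w^{2m}\ge0$.
Otherwise, let $\phi\in(0,\pi/2]$ be the angle between $w$ and the real axis, so that
\[
\re w^{2m}=\abs{\im w}^{2m}\,\frac{\cos2m\phi}{\sin^{2m}\phi}.
\]
The quotient tends to $+\infty$ as $\phi\to0$.
Its critical points are the odd multiples of $\theta$, which include $\pi/2$, and at these points it has modulus $\sin^{1-2m}\phi$.
Its minimum is therefore $-\sin^{1-2m}\theta$, attained only at $\phi=\theta$.

It follows that $\re h$ attains its maximum on the contour only at $e^{i\theta}e_1$ and $-e^{-i\theta}e_1$.
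Both are critical points of $h$.
At the first, $h=-(2m-1)\omega_1$, and the Hessian of $-h$ is
\[
2me^{2i(m-1)\theta}\operatorname{diag}(2m-1,1,\dots,1),
\]
which has positive definite real part.
By Laplace's method, this point contributes $F_1(r)(1+o(1))$, and the other contributes the complex conjugate.
Applying $\partial_r^j\Delta^k$ inserts the factor $(iqz_1)^j(-q^2z\cdot z)^k$, whose value at the first point is $(-q\omega_1)^{2k+j}$.
\end{proof}

\end{document}
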